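\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{coroll}[prop]{Corollary}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\title{Ergodicity of Musiela's SPDE without dissipativity:\\
a sharp threshold for mean reversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the long-time behavior of Musiela's stochastic partial
differential equation with a local volatility of at most square-root
growth, driven by an infinite dimensional Wiener process and by an
additive L\'evy noise. Suppose that an explicit spectral radius, which
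depends only on the growth of the volatility at large rates, is less than
one. Then each value of the long rate carries exactly one invariant
measure, and this measure attracts all solutions at exponential or
polynomial speed. No smallness of Lipschitz constants and no
nondegeneracy are needed, and the spectral radius is zero for every
bounded volatility. The threshold is sharp: for one-factor volatilities
behaving like $b(x)\sqrt{u}$, mean reversion gives way to exponential
growth at $\int_0^\infty b(x)\,dx=\pi/\sqrt2$.
\medskip\par\noindent
\emph{2020 Mathematics Subject Classification:} 60H15, 37A25, 60G51, 91G30.
\smallskip\par\noindent
\emph{Keywords and phrases:} HJM model, invariant measures, mean
reversion, asymptotic coupling, long forward measure.
\end{abstract}

\section{Introduction}
Our purpose is to decide when an arbitrage-free model of forward rates
with state-dependent volatility has a statistical equilibrium, and whether
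the equilibrium is unique. Writing $u(t,x)$ for the forward rate at time
$t$ with time to maturity $x\geq0$, we consider the equation
\begin{equation}\label{eq:mus}
\begin{split}
du(t,x)={}&\big[u_x(t,x)
 +\ip{\sigma(x,u(t,x))}{\Sigma(x,u(t))+\theta(u(t))}+f(x)\big]\,dt\\
&+\ip{\sigma(x,u(t,x))}{dW(t)}+\ip{\rho(x)}{dM(t)},
\end{split}
\end{equation}
where
\[
\Sigma(x,u):=\int_0^x\sigma(y,u(y))\,dy .
\]
Here $W$ is a cylindrical Wiener process, $M$ is a pure jump L\'evy
martingale, $\theta$ is a market price of risk, and $f$ is the drift that
goes with the jumps. The term $\ip{\sigma}{\Sigma}$ is the no-arbitrage
drift of Heath, Jarrow and Morton \cite{HJM}. The volatility is
\emph{local}: at each maturity it depends on the rate with that maturity.
This is the form considered in Marinelli's work on well-posedness
\cite{Mar-loc}; see also \cite{BZ,Fil,PZ}. When the coefficients vanish as
$x\to\infty$, the long rate $u(t,\infty)$ is conserved. The most one can
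hope for is therefore one invariant measure for each long rate.

For deterministic volatility the equation is linear, and its invariant
measures were described by Musiela \cite{Mus} and Vargiolu \cite{Var}
and, for L\'evy noise, by Marinelli \cite{Mar-inv}. State-dependent
volatility was treated by Tehranchi \cite{Teh}, Rusinek \cite{Rus},
Brze\'zniak and Kok \cite{BK}, and Farkas, Friesen, R\"udiger and Schroers
\cite{FFRS}. All general results of this second kind that we know of rest
on dissipativity. The shift semigroup contracts an exponentially weighted
norm, and the Lipschitz constants of the coefficients are assumed so small
that the contraction survives. Large volatilities are out of reach of this
method, since the noiseless equation can then have several equilibria with
the same long rate (section \ref{ssec:drift}). So are volatilities that
decay only polynomially in $x$.

We show that for (\ref{eq:mus}) smallness is not the issue. What matters
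is the growth of $\sigma(x,z)$ as $|z|\to\infty$, measured by a spectral
radius $r(\sigma)$. If $r(\sigma)<1$, there is exactly one invariant
measure for each long rate, and it attracts every solution with that long
rate, at exponential or polynomial speed according to the decay of the
coefficients in $x$ (theorem \ref{thm:main}). Since $r(\sigma)=0$ whenever
$\sigma(x,z)=o(|z|^{1/2})$, this includes bounded volatilities of any
size. The condition is sharp: when $r(\sigma)>1$, separable models with
nonnegative correlations escape to infinity exponentially fast (theorem
\ref{thm:sharp}). Beyond square-root growth, forward rates may explode in
finite time; see \cite{BZ,HJM,PiZh}. Some of the dissipative results allow
nonlocal volatilities and state-dependent jumps, which we exclude. We show
by examples that, without smallness, either feature can destroy
uniqueness.

The proof uses the particular form of the no-arbitrage drift. The
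transport term carries information from long maturities to short ones, and
$\Sigma(x,u)$ carries it back. However,
\[
\Sigma(x,u)=\Sigma(\infty,u)-\int_x^\infty\sigma(y,u(y))\,dy,
\]
and the first term, being independent of $x$, can be absorbed in the
Wiener process. After that, information travels in one direction only, and
the initial curve is forgotten. In financial terms one passes to the long
forward measure, studied for HJM models by Qin and Linetsky \cite{QL}. The
one-directional structure is familiar from the construction of LIBOR
models under the terminal measure \cite{Jam,MR}. Proving ergodicity
through a Girsanov shift that brings two solutions together is the method
of asymptotic coupling; see \cite{BKS,EMS,HMS}. Our contributions are the
estimate showing that this shift has finite energy whatever the Lipschitz
constants (proposition \ref{prop:couple}) and the identification of the
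threshold.

Section \ref{sec:main} contains the assumptions and the statements. Moment
and coupling estimates are established in section \ref{sec:aux}, and the
theorems are deduced from them in section \ref{sec:proofs}. Section
\ref{sec:ex} is devoted to examples and counterexamples.

We end the introduction by fixing notation. The letter $N$ denotes
constants whose value may vary, and $a\lesssim b$ stands for $a\leq Nb$.
The norms of $L_q(\R_+)$ and $L_q(\Omega)$ are $|\cdot|_q$ and
$\|\cdot\|_q$. For a weight $\beta\geq0$ we put
$|\phi|_\beta^2=\int_0^\infty\phi^2\beta\,dx$, and $L_{2,\beta}$ is the
corresponding space. Integrals in $x$ or $y$ without limits are over
$\R_+$. We write $\chi_B$ for the indicator of a set $B$, and $\mu(g)$ for
$\int g\,d\mu$.

\section{Setting and main results}\label{sec:main}
Let $K$ be a real separable Hilbert space. On a filtered probability space
satisfying the usual conditions we are given a cylindrical Wiener process
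$W$ on $K$ and an independent $K$-valued pure jump L\'evy martingale $M$,
possibly zero, with L\'evy measure $m$. The decay of the coefficients is
measured by a function $a$, and that of the curves by a weight $\alpha$.
We treat two cases at once:
\[
\begin{array}{llll}
\text{(E)}& a(x)=a_0e^{-\gamma x},&\alpha(x)=e^{px},&0<p<2\gamma;\\[2pt]
\text{(P)}& a(x)=a_0(1+x)^{-\gamma},&\alpha(x)=(1+x)^p,&0<p<2\gamma-3.
\end{array}
\]
Thus any $\gamma>0$ is allowed in case (E), and any $\gamma>3/2$ in case
(P). \emph{The constant $a_0>0$ is arbitrary.} The state space is
$E=\R\oplus L_{2,\alpha}$. It is the disjoint union of the sets
$E_\ell=\ell+L_{2,\alpha}$ of curves with long rate $\ell\in\R$.

The maps $\sigma:\R_+\times\R\to K$, $\rho:\R_+\to K$, $f:\R_+\to\R$ and
$\theta:E\to K$ are measurable, and the following is assumed throughout.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
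\item $|\sigma(x,z)|\leq a(x)(1+z^2)^{1/4}$ and
$|\sigma(x,z)-\sigma(x,z')|\leq a(x)|z-z'|$.
\item $|\rho|+|f|\leq a$, and
$\int_K|y|^2e^{\varepsilon_0|y|}\,m(dy)<\infty$ for some $\varepsilon_0>0$.
\item $|\theta(u)|\leq a_0$ and $|\theta(u)-\theta(v)|\leq\int a|u-v|\,dx$.
\end{enumerate}
The risk-neutral dynamics corresponds to $\theta=0$ and
$f(x)=\frac{d}{dx}\log\E\exp\ip{-\int_0^x\rho\,dy}{M(1)}$; see
\cite{JZ,Mar-inv}. This form of $f$ will play no role.

Let $e^{tA}\phi=\phi(\cdot+t)$ be the shift semigroup, which is a
contraction semigroup on $E$. By (i), both
$\big||\sigma(\cdot,u(\cdot))|\big|_\alpha$ and $\sup_x|\Sigma(x,u)|$ are
bounded by $N(1+|u|_E)^{1/2}$. The coefficients of (\ref{eq:mus}) thus
take values in $L_{2,\alpha}$, grow at most linearly, and are Lipschitz on
bounded sets. By the standard fixed point and truncation arguments (see
\cite{DZ,PZ} and \cite[sect.~3]{Mar-loc}), the equation has a unique
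global c\`adl\`ag mild solution. It is unique in law and, for
deterministic initial data, has moments of all orders on bounded time
intervals. It defines a Feller semigroup $P_t$ on $E$ that leaves each
$E_\ell$ invariant.

\begin{defi}
Let
\[
k(x,y)=\limsup_{|z|,|z'|\to\infty}
\frac{|\ip{\sigma(x,z)}{\sigma(y,z')}|}{|zz'|^{1/2}}\leq a(x)a(y).
\]
We denote by $r(\sigma)$ the spectral radius on $L_\infty(\R_+)$ of the
operator
\[
\T\phi(x)=\frac12\int_x^\infty\!\!\int_0^{x'}k(x',y)\phi(y)\,dy\,dx'.
\]
\end{defi}

Put $|\cdot|_*=|\cdot|_\alpha$ in case (E) and $|\cdot|_*=|\cdot|_2$ in
case (P). A \emph{test function} is a map $F:E_\ell\to[-1,1]$ such that
$|F(u)-F(v)|\leq|u-v|_*$. Here is our main result.

\begin{thm}\label{thm:main}
Assume that $r(\sigma)<1$, and let $\ell\in\R$. Then (\ref{eq:mus}) has
exactly one invariant probability measure $\pi_\ell$ on $E_\ell$. For
every $u_0\in E_\ell$ the law of $u(t)$ converges to $\pi_\ell$ weakly in
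$E$. There are constants $N,c>0$ such that
\begin{equation}\label{eq:rate}
|P_tF(u_0)-\pi_\ell(F)|\leq N(1+|u_0-\ell|_\alpha)\,\alpha(t)^{-c}
\end{equation}
for all $t\geq0$, $u_0\in E_\ell$ and test functions $F$. The invariant
probability measures on $E$ are exactly the mixtures of the $\pi_\ell$.
\end{thm}

The next theorem shows that the threshold cannot be moved.

\begin{thm}\label{thm:sharp}
Let $\rho=0$, $f=0$ and $\sigma(x,z)=S(z)b(x)$, where
$\ip{b(x)}{b(y)}\geq0$ for all $x,y$. Let $S\in C^1(\R)$ have bounded
derivative and satisfy
\[
\inf S>0,\qquad \lim_{z\to+\infty}\frac{S(z)}{\sqrt z}=1,\qquad
\limsup_{z\to-\infty}\frac{S(z)}{\sqrt{|z|}}\leq1 .
\]
If $r(\sigma)>1$, there is $\lambda>0$ such that, for every $\ell$ and
every $u_0\in E_\ell$,
\[
\liminf_{t\to\infty}e^{-\lambda t}|u(t)-\ell|_2>0\qquad\text{a.s.}
\]
In particular, there is no invariant probability measure on $E$.
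\end{thm}

The threshold can be made explicit.

\begin{coroll}\label{cor:pi}
Let $\sigma_\infty(x)=\limsup_{|z|\to\infty}|\sigma(x,z)|/\sqrt{|z|}$ and
$\Lambda=\int\sigma_\infty\,dx$. If $\Lambda<\pi/\sqrt2$, the conclusions
of theorem \ref{thm:main} hold. For the models of theorem \ref{thm:sharp}
with $K=\R$ one has $r(\sigma)=2\Lambda^2/\pi^2$, so they have no
invariant probability measure if $\Lambda>\pi/\sqrt2$.
\end{coroll}

So far the coefficients are only measurable in $x$. If they are Lipschitz
in $x$, the equilibrium curves are regular.

\begin{thm}\label{thm:reg}
Assume that $r(\sigma)<1$ and that, for $x\leq y$ and $z\in\R$,
\[
\frac{|\sigma(x,z)-\sigma(y,z)|}{(1+z^2)^{1/4}}
+|\rho(x)-\rho(y)|+|f(x)-f(y)|\leq a(x)(y-x).
\]
Then $\pi_\ell$ is carried by the absolutely continuous curves $u$ with
$u'\in L_{2,\alpha}$. If $u_0\in E_\ell$ is such a curve, then
$\sup_t\E|u_x(t)|_\alpha<\infty$, and the law of $u(t)$ converges to
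$\pi_\ell$ weakly for the topology of uniform convergence on $\R_+$. In
particular, the short rate $u(t,0)$ converges in law.
\end{thm}

\begin{rmk}
The spaces used in \cite{Fil,Mar-loc} consist of the curves with
$u'\in L_{2,\beta}$, where $\beta\geq1$ is increasing and
$\beta^{-1/3}\in L_1$. Such weights satisfy $x^3\lesssim\beta(x)$, so that
$|u(x)-u(\infty)|\lesssim|u'|_\beta/(1+x)$. All these spaces therefore
embed in $E$, in case (P) with $p<1$, and our uniqueness statement applies
to each of them. Theorem \ref{thm:reg} places $\pi_\ell$ in such a space
in case (E), and in case (P) when $p>3$.
\end{rmk}

\section{Auxiliary results}\label{sec:aux}
Replacing $\sigma(x,z)$ by $\sigma(x,\ell+z)$ and $\theta(u)$ by
$\theta(\ell+u)$, and enlarging $a_0$, does not change $r(\sigma)$. From
now on we thus take $\ell=0$. In this section we assume $r(\sigma)<1$.

Put $\bar a(x)=\int_x^\infty a\,dy$. In both cases (E) and (P) we have
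$a(x)\lesssim a(x+1)$, $a\lesssim\bar a$, and
\begin{equation}\label{eq:w1}
\alpha(s+t)\leq\alpha(s)\alpha(t),\qquad
\alpha(t)|\phi|_*^2\leq\int\alpha(t+x)\phi(x)^2\,dx .
\end{equation}
Moreover $|e^{sA}a|_\alpha\lesssim e^{-\gamma s}$ in case (E), and
$|e^{sA}a|_\alpha\lesssim(1+s)^{(p+1)/2-\gamma}$ in case (P), where the
exponent is less than $-1$. Hence $\bar a\in L_{2,\alpha}$, and
$(a(s)+|e^{sA}a|_\alpha)\alpha(s)^c$ is integrable for all small $c>0$.
For such $c$, by (\ref{eq:w1}),
\begin{equation}\label{eq:w2}
\int_0^t\big(a(t-s)+|e^{(t-s)A}a|_\alpha\big)\alpha(s)^{-c}\,ds
\lesssim\alpha(t)^{-c}.
\end{equation}

We shall often argue at a fixed maturity $T$. By the stochastic Fubini
theorem applied to the mild formulation, for almost every $T$ the process
$t\mapsto u(t,T-t)$, $t\leq T$, has a version that is a real
semimartingale starting at $u_0(T)$. Its differential is the right-hand
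side of (\ref{eq:mus}) at $x=T-t$, without the term $u_x$. Pointwise
statements about $u(t,x)$ are meant for almost every $x$.

We start with a deterministic lemma.

\begin{lemma}\label{lem:volt}
Let $0\leq j(x,y)\leq a(x)a(y)$. Suppose that there are $\kappa<1$ and a
bounded function $\phi\geq1$ with
$\int_x^\infty\!\int j(x',y)\phi(y)\,dy\,dx'\leq\kappa\phi(x)$. Then for
every small $c>0$ there is $N$ with the following property. If
$\eta(t,x)\geq0$ is measurable, bounded on bounded time intervals, and
\[
\eta(t,x)\leq C_1+C_2\alpha(t)^{-c}
+\int_0^t\!\!\int j(x+t-s,y)\eta(s,y)\,dy\,ds
\]
with $C_1,C_2\geq0$, then $\eta(t,x)\leq N(C_1+C_2\alpha(t)^{-c})$.
\end{lemma}
\begin{proof}
Call the double integral $\mathcal J\eta$, and let
$\phi_c(t,x)=\alpha(t)^{-c}\phi(x)$. With $x'=x+t-s$ we have
$\alpha(s)^{-c}\leq\alpha(t)^{-c}\alpha(x')^c$. Therefore
\[
\mathcal J\phi_c\leq\Big(\kappa+N\int a(\alpha^c-1)\,dx\Big)\phi_c
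\leq\frac{1+\kappa}{2}\,\phi_c
\]
for all small $c\geq0$. The case $c=0$ shows that $\mathcal J^n\eta\to0$.
Iterating the hypothesis gives
$\eta\leq\sum_{n\geq0}\mathcal J^n(C_1\phi_0+C_2\phi_c)$, and the claim
follows.
\end{proof}

We now define the coupling. Given $u_0,v_0\in E_0$, let $u$ solve
(\ref{eq:mus}) from $u_0$. Let $v$ solve, from $v_0$, the same equation
with $dW$ replaced by $dW+h\,dt$, where
\[
h(t)=\Sigma(\infty,u(t))+\theta(u(t))-\Sigma(\infty,v(t))-\theta(v(t)).
\]
The system for $(u,v)$ again has locally Lipschitz coefficients of linear
growth, so it is globally well posed. If $v_0=u_0$, then $v=u$. Put
$\tilde\sigma(t,x)=\sigma(x,u(t,x))-\sigma(x,v(t,x))$. In the drift of
$v$, the vector paired with $\sigma(x,v)$ is
\begin{equation}\label{eq:tri}
\begin{split}
\Sigma(x,v)+\theta(v)+h
&=\Sigma(\infty,u)+\theta(u)-\int_x^\infty\sigma(y,v(y))\,dy\\
&=\Sigma(x,u)+\theta(u)+\int_x^\infty\tilde\sigma\,dy .
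\end{split}
\end{equation}
Let $\Upsilon_R(z)=(R^2+z^2)^{1/4}$ and
\[
\Theta(t)=\Big(\int a(x)\big[\Upsilon_1(u(t,x))^2
+\Upsilon_1(v(t,x))^2\big]dx\Big)^{1/2}.
\]
For $w\in\{u,v\}$, assumption (i) gives
\begin{equation}\label{eq:theta}
\int\frac{|\sigma(x,w(t,x))|^2}{a(x)}\,dx\leq\Theta(t)^2,\qquad
1+\int|\sigma(x,w(t,x))|\,dx\lesssim\Theta(t).
\end{equation}

The following lemma is the only place where $r(\sigma)<1$ is used directly.

\begin{lemma}\label{lem:mom}
There are $N$ and $c\in(0,1/4]$ with the following property. Let
$u_0,v_0\in E_0$, $D=(|u_0|_\alpha+|v_0|_\alpha)^{1/2}$ and $w\in\{u,v\}$.
Then for all $t\geq0$, $q\geq2$ and all weights $0\leq\beta\leq\alpha$,
\begin{align}
\|\Upsilon_1(w(t,x))\|_q&\leq|w_0(t+x)|^{1/2}
 +N\big(\sqrt q+D\alpha(t)^{-c}\big),\label{eq:m1}\\
\|\Theta(t)\|_q&\leq N\big(\sqrt q+D\alpha(t)^{-c}\big),\label{eq:m2}\\
\big(\E|w(t)|_\beta^2\big)^{1/2}&\leq
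 N\big(|\bar a|_\beta+|e^{tA}w_0|_\beta+D^2\alpha(t)^{-c}\big).\label{eq:m3}
\end{align}
\end{lemma}
\begin{proof}
For $R\geq1$ let
\[
k_R(x,y)=\sup_{z,z'}\frac{|\ip{\sigma(x,z)}{\sigma(y,z')}|}
{\Upsilon_R(z)\Upsilon_R(z')}\leq a(x)a(y).
\]
If $z$ or $z'$ is confined to a bounded set, the quotient tends to zero
uniformly as $R\to\infty$. Hence $k_R\downarrow k$. By dominated
convergence, the operators $\T_R$ obtained from $\T$ by replacing $k$ with
$k_R$ converge to $\T$ in norm. The spectral radius is upper
semicontinuous, so we can fix $R_0\geq1$ such that $\T_{R_0}$ has spectral
radius less than one. Define
\[
j_u(x,y)=\tfrac12k_{R_0}(x,y)\chi_{\{y\leq x\}},\qquad
j_v(x,y)=\tfrac12a(x)a(y)\chi_{\{y\geq x\}}.
\]
Both kernels satisfy the hypothesis of lemma \ref{lem:volt}. For $j_u$
take $\phi=\sum_{n\geq0}\T_{R_0}^n1$, for which
$\T_{R_0}\phi=\phi-1\leq(1-|\phi|_\infty^{-1})\phi$. For $j_v$ take
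$\phi=e^{\bar a}$ and $\kappa=1/2$. Fix $c\leq1/4$ small enough for that
lemma and for (\ref{eq:w2}).

Let $R=qR_0$ and $Y_w=\Upsilon_R(w)$. We have
$|\Upsilon_R'|\leq1/(2\Upsilon_R)\leq1/(2\sqrt R)$ and
$|\Upsilon_R''|\leq1/(2\Upsilon_R^3)$. Apply It\^o's formula to $Y_w$ at
the maturity $T=t+x$. The terms containing $\theta$ and $f$, and the
second order terms of both noises, are bounded by $Na(T-s)$. Using the
first line of (\ref{eq:tri}) when $w=v$, we obtain
\begin{equation}\label{eq:ito}
Y_w(t,x)\leq|w_0(t+x)|^{1/2}+N\sqrt q+|\mathcal N|
+\int_0^t\Gamma_w(s,x+t-s)\,ds,
\end{equation}
where $\mathcal N$ is the martingale part at time $t$, and
\begin{align*}
\Gamma_u(s,x)&=\int j_u(x,y)Y_u(s,y)\,dy,\\
\Gamma_v(s,x)&=\int j_v(x,y)Y_v(s,y)\,dy
+\tfrac12a(x)\int a(y)Y_u(s,y)\,dy .
\end{align*}
In $\mathcal N$, the Wiener integrand is bounded by $a(T-s)/2$, and the
jump caused by a jump $y$ of $M$ is bounded by $a(T-s)|y|/(2\sqrt R)$. Let
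$\lambda=2\varepsilon_0\sqrt R/a_0$. The exponential supermartingales, the
inequality $e^z-1-z\leq z^2e^{|z|}$ and (ii) give
$\E e^{\pm\lambda\mathcal N}\leq e^{N\lambda^2}$. Hence
$\P(|\mathcal N|>N\lambda+s/\lambda)\leq2e^{-s}$ for $s>0$, and so
$\|\mathcal N\|_q\lesssim\lambda+q/\lambda\lesssim\sqrt q$.

Let $\eta_w(t,x)=(\|Y_w(t,x)\|_q-|w_0(t+x)|^{1/2})^+$. This function is
bounded on bounded time intervals, by (\ref{eq:ito}) and the local
boundedness of the moments of $|u|_\alpha$ and $|v|_\alpha$. Since
$|e^{sA}w_0|_2\leq\alpha(s)^{-1/2}|w_0|_\alpha$, we also have
\begin{equation}\label{eq:init}
\int a(y)|w_0(s+y)|^{1/2}dy\lesssim
\Big(\int a(y)|w_0(s+y)|\,dy\Big)^{1/2}\lesssim D\alpha(s)^{-1/4}.
\end{equation}
Take $L_q(\Omega)$ norms in (\ref{eq:ito}), and use (\ref{eq:init}) and
(\ref{eq:w2}). We find that $\eta_u$ satisfies the inequality of lemma
\ref{lem:volt} with $j=j_u$, $C_1=N\sqrt q$ and $C_2=ND$. Thus
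$\eta_u\lesssim\sqrt q+D\alpha(t)^{-c}$. Inserting this bound in the
second term of $\Gamma_v$, we get the same inequality for $\eta_v$ with
$j=j_v$. This proves (\ref{eq:m1}). Then (\ref{eq:m2}) follows from
Minkowski's inequality and (\ref{eq:init}).

Finally, fix $t,x$ and let $g(s)=1+|w_0(t+x)|+D^2\alpha(s)^{-c}$. At the
maturity $T=t+x$, the drift of $w$ is bounded by $Na\Upsilon_1(w)\Theta$.
By (\ref{eq:m1}) and (\ref{eq:m2}) with $q=4$, and the It\^o isometry,
\[
\|w(t,x)\|_2\lesssim|w_0(t+x)|+\int_0^ta(T-s)g(s)\,ds
+\Big(\int_0^ta(T-s)^2g(s)\,ds\Big)^{1/2}.
\]
Since $a(T-s)\lesssim\bar a(x)$, the last term is at most a constant times
the sum of $\bar a(x)$ and the middle term. Hence
\[
\|w(t,x)\|_2\lesssim|w_0(t+x)|+\bar a(x)
+D^2\int_0^ta(x+t-s)\alpha(s)^{-c}\,ds .
\]
Taking $L_{2,\beta}$ norms and using (\ref{eq:w2}) gives (\ref{eq:m3}).
\end{proof}

We come to the central estimate: the two curves merge, and the shift $h$
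has finite energy.

\begin{prop}\label{prop:couple}
For every $R>0$ there is $N$ such that, if
$|u_0|_\alpha,|v_0|_\alpha\leq R$, the random variable
\[
J=\sup_{t\geq0}\alpha(t)^{1/2}|u(t)-v(t)|_*^2
+\int_0^\infty\alpha(t)^{1/2}|h(t)|^2\,dt
\]
satisfies $\P(J\geq s)\leq Ns^{-1/2}$ for all $s>0$.
\end{prop}
\begin{proof}
Let $\xi=u-v$. The jumps cancel, so $\xi$ is continuous in $E_0$. By the
second line of (\ref{eq:tri}), at a fixed maturity we have
\[
d\xi=\Big[\ip{\tilde\sigma}{\Sigma(x,u)+\theta(u)}
-\Big\langle\sigma(x,v),\int_x^\infty\tilde\sigma\,dy\Big\rangle\Big]dt
+\ip{\tilde\sigma}{dW},\qquad|\tilde\sigma|\leq a|\xi|.
\]
For a constant $\kappa>0$ to be chosen, define
\begin{equation}\label{eq:B}
B(t,x)=\kappa\int_0^ta(x+t-s)\Theta(s)\,ds,\qquad
G(t,x)=\alpha(t+x)e^{-B(t,x)}.
\end{equation}
The random weight $G$ has two properties. At a fixed maturity,
$dG=-\kappa a\Theta G\,dt$. At a fixed time, $G$ is increasing in $x$,
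because $a$ is decreasing. Put $I(t)=\int aG\xi^2\,dx$. The second
property, the Cauchy--Schwarz inequality and (\ref{eq:theta}) give
\begin{equation}\label{eq:key}
\begin{split}
\int G|\xi|\,|\sigma(x,v)|\int_x^\infty|\tilde\sigma|\,dy\,dx
&\leq\int G^{1/2}|\xi|\,|\sigma(x,v)|\,dx\int aG^{1/2}|\xi|\,dy\\
&\leq\bar a(0)^{1/2}\,\Theta I .
\end{split}
\end{equation}
By (\ref{eq:theta}) we also have
$2|\xi\ip{\tilde\sigma}{\Sigma+\theta}|+|\tilde\sigma|^2
\lesssim a\Theta\xi^2$.

Let $\zeta$ be a bounded stopping time before which $|u|_\alpha$ and
$|v|_\alpha$ are bounded. Apply It\^o's formula to $G\xi^2$ at maturity
$T$, on the interval $[0,\zeta\wedge T]$. Take expectations, integrate
over $T$, and discard the nonnegative terminal values for $T<\zeta$. The
two bounds above yield
\[
\E\int G(\zeta,x)\xi(\zeta,x)^2dx
+(\kappa-N_1)\,\E\int_0^\zeta\Theta I\,dt\leq|\xi(0)|_\alpha^2\leq4R^2,
\]
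where $N_1$ does not depend on $\kappa$. By (i) and (iii),
$|h|\leq2\int a|\xi|\,dx$, so that
$\alpha(t)e^{-B(t,0)}|h(t)|^2\leq4\bar a(0)I(t)$. Since $\Theta$ is
bounded below, we can fix $\kappa$ with
$(\kappa-N_1)\Theta\geq4\bar a(0)$. By (\ref{eq:w1}), the continuous
process
\[
X(t)=\alpha(t)e^{-B(t,0)}|\xi(t)|_*^2
+\int_0^t\alpha(s)e^{-B(s,0)}|h(s)|^2ds
\]
then satisfies $\E X(\zeta)\leq4R^2$. Fatou's lemma extends this to all
bounded stopping times, and therefore $\P(\sup_tX(t)\geq s)\leq4R^2/s$.

It remains to remove the factor $e^{-B}$. By (\ref{eq:m2}),
$\|B(t,0)\|_q\leq N\sqrt q$ uniformly in $t$, with $N$ depending on $R$.
Hence $\sup_t\E e^{\lambda B(t,0)}\leq N(\lambda,R)$ for every
$\lambda>0$. Moreover $B(t,0)\leq NB(n+1,0)$ for $t\in[n,n+1]$, because
$a(x)\lesssim a(x+1)$. Let $\Xi=\sup_t\alpha(t)^{-1/2}e^{B(t,0)}$, and take
$\lambda>\max(1,2/p)$. Then
\[
\E\,\Xi^\lambda\leq\sum_{n\geq0}\alpha(n)^{-\lambda/2}\,
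\E e^{\lambda NB(n+1,0)}\leq N .
\]
Since $J\leq2\,\Xi\sup_tX(t)$, we conclude that
\[
\P(J\geq s)\leq\P(\Xi\geq\sqrt s)+\P\big(2\sup_tX(t)\geq\sqrt s\big)
\leq Ns^{-1/2}.\qedhere
\]
\end{proof}

The process $v$ does not solve (\ref{eq:mus}). The next step converts
proposition \ref{prop:couple} into a statement about $P_t$. Let
$\mathcal P_R$ be the set of probability measures $\mu$ on $E_0$ with
$\mu(|\cdot|_\alpha)\leq R$, and put
\[
[g]=\sup_{u\in E_0}\frac{|g(u)-g(0)|}{1+|u|_\alpha}.
\]

\begin{prop}\label{prop:ren}
For every $R\geq1$ there are $\delta\in(0,1/2)$ and $N$ with the following
property. Given $\mu,\nu\in\mathcal P_R$ and $\tau\geq1$, there exist
probability measures $\mu'\leq2\mu P_\tau$ and $\nu'\leq2\nu P_\tau$ such
that, for all $t\geq\tau$ and all test functions $F$,
\begin{multline}\label{eq:ren}
|(\mu-\nu)(P_tF)|\leq(1-\delta)|(\mu'-\nu')(P_{t-\tau}F)|
+N\alpha(t)^{-1/16}\\
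+N\sum_{i\geq0:\;t_i<t}\alpha(t_i)^{-1/16}\,[P_{t-t_{i+1}}F],
\end{multline}
where $t_i=(2^i\tau)\wedge t$.
\end{prop}
\begin{proof}
Start the pair $(u,v)$ from $\mathcal F_0$-measurable data with laws $\mu$
and $\nu$. The event $\Omega_0=\{|u_0|_\alpha,|v_0|_\alpha\leq4R\}$ has
probability at least $1/2$. On it, lemma \ref{lem:mom} and proposition
\ref{prop:couple} apply conditionally on $\mathcal F_0$, with constants
depending only on $R$ and the coefficients.

For $s<s'$ and $L>0$ define
\begin{gather*}
\zeta=s'\wedge\inf\Big\{s''\geq s:\int_s^{s''}|h|^2dt\geq L\Big\},\\
Z=\exp\Big(-\int_s^\zeta\ip{h}{dW}-\frac12\int_s^\zeta|h|^2dt\Big).
\end{gather*}
Let $\tilde v$ equal $v$ up to time $\zeta$ and solve (\ref{eq:mus})
afterwards. By Girsanov's theorem, under $Z\,d\P$ the process
$W+\int\chi_{(s,\zeta]}h\,dt$ is a cylindrical Wiener process. The
characteristics of $M$ do not change, because the density process is
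continuous. Uniqueness in law gives, for bounded measurable $g$,
\begin{equation}\label{eq:gir}
P_{s'-s}g(v(s))=\E\big[Zg(\tilde v(s'))\,\big|\,\mathcal F_s\big].
\end{equation}
Note also that $\E(Z-1)^2\leq e^L-1$, and that $\zeta=s'$ on
$\{J<L\alpha(s)^{1/2}\}$.

First take $s=0$ and $s'=\tau$, and let
$\Omega_1=\Omega_0\cap\{\zeta=\tau\}\cap\{Z\geq e^{-L}\}\in\mathcal F_\tau$.
By proposition \ref{prop:couple} and Chebyshev's inequality,
$\P(\Omega_1)\geq1/2-NL^{-1/2}-4/L$. Fix $L$, independently of $\tau$, so
that this is at least $1/4$. Put $\delta=e^{-L}/4$ and
$V=\delta\chi_{\Omega_1}/\P(\Omega_1)$. Then $\E V=\delta$ and
$V\leq1\wedge Z$. In view of (\ref{eq:gir}), the formulas
\[
(1-\delta)\mu'=\mu P_\tau-\E[V;u(\tau)\in\cdot\,],\qquad
(1-\delta)\nu'=\nu P_\tau-\E[V;v(\tau)\in\cdot\,]
\]
define probability measures with the required domination.

Let $g_i=P_{t-t_i}F$. It remains to estimate
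$\E[V(g_0(u(\tau))-g_0(v(\tau)))]$. By the Markov property of $u$ and a
telescoping sum for $v$, this quantity equals
\[
\E\big[V\big(F(u(t))-F(v(t))\big)\big]-\sum_{i:\;t_i<t}\Delta_i(g_{i+1}),
\]
where $\Delta_i$ is the signed measure of total mass zero given by
\[
\Delta_i(g)=\E\big[V\big(P_{t_{i+1}-t_i}g(v(t_i))-g(v(t_{i+1}))\big)\big].
\]
The first term is bounded in absolute value by
\[
\alpha(t)^{-1/8}+2\P\big(\Omega_0\cap\{J\geq\alpha(t)^{1/4}\}\big)
\lesssim\alpha(t)^{-1/8}.
\]
For the others, use (\ref{eq:gir}) with $s=t_i$, $s'=t_{i+1}$ and
$L=\alpha(t_i)^{-1/4}$. The total variation of $\Delta_i$ is at most
\[
\E|Z-1|+2\P\big(\Omega_0\cap\{J\geq\alpha(t_i)^{1/4}\}\big)
\lesssim\alpha(t_i)^{-1/8}.
\]
By (\ref{eq:m3}), $\int(1+|u|_\alpha)^2\,d|\Delta_i|\leq N$. The
Cauchy--Schwarz inequality now gives
$|\Delta_i(g)|\lesssim\alpha(t_i)^{-1/16}[g]$, which proves
(\ref{eq:ren}).
\end{proof}

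\section{Proofs of the main results}\label{sec:proofs}
\begin{proof}[Proof of theorem \ref{thm:main}]
We first show that, for some $c'>0$ and uniformly over test functions,
\begin{equation}\label{eq:osc}
[P_tF]\lesssim\alpha(t)^{-c'}.
\end{equation}
For $u\in E_0$ let $\mu_u=(\delta_u+|u|_\alpha\delta_0)/(1+|u|_\alpha)$,
where $\delta_u$ is the Dirac mass at $u$. Then $\mu_u\in\mathcal P_1$ and
$[g]=\sup_u|(\mu_u-\delta_0)(g)|$.

\smallskip\noindent\emph{Case (E).}
By (\ref{eq:m3}) there is $N_0\geq1$ with
$\E|u(t)|_\alpha\leq N_0(1+\alpha(t)^{-c}|u_0|_\alpha)$. Take $R=4N_0$ in
proposition \ref{prop:ren}. If $\alpha(\tau)^c\geq R$, then $\mu'$ and
$\nu'$ belong to $\mathcal P_R$ again. Let $d(t)\leq2$ be the supremum of
$|(\mu-\nu)(P_tF)|$ over $\mu,\nu\in\mathcal P_R$ and test functions $F$.
Then $[P_tF]\leq d(t)$. For $0<c''\leq p/64$ put
$d^*(t)=\sup_{s\leq t}e^{c''s}d(s)$. Since $t_{i+1}\leq2t_i$, inequality
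(\ref{eq:ren}) gives, for $t\geq\tau$,
\[
e^{c''t}d(t)\leq N+\Big((1-\delta)e^{c''\tau}
+N\sum_{i\geq0}e^{-p2^i\tau/32}\Big)d^*(t).
\]
Choose $\tau$ large, and then $c''$ small, so that the factor in
parentheses is less than one. Then $d^*$ is bounded, and (\ref{eq:osc})
follows.

\smallskip\noindent\emph{Case (P).}
Let $\beta=\alpha^{1/2}$, so that
$|e^{tA}u_0|_\beta\leq\alpha(t)^{-1/4}|u_0|_\alpha$. By (\ref{eq:m3}) there
is $N_0\geq1$ with
\[
\E|u(t)|_\alpha\leq N_0(1+|u_0|_\alpha),\qquad
\E|u(t)|_\beta\leq N_0(1+\alpha(t)^{-c}|u_0|_\alpha).
\]
The pair $(a,\beta)$ is also of type (P), and test functions extend by
continuity to $L_{2,\beta}$. We may therefore use proposition
\ref{prop:ren} with $\beta$ in place of $\alpha$, and with $R=4N_0$. Start
from $(\mu^0,\nu^0)=(\mu_u,\delta_0)$, and let $(\mu^{n+1},\nu^{n+1})$ be
the pair that the proposition associates with $(\mu^n,\nu^n)$. Since
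$\mu^n\leq2^n\mu^0P_{n\tau}$, we have
\[
\mu^n(|\cdot|_\alpha)\leq2^{n+1}N_0,\qquad
\mu^{n+1}(|\cdot|_\beta)\leq2N_0\big(1+2^{n+1}N_0\alpha(\tau)^{-c}\big),
\]
and likewise for $\nu^n$. The last bound is at most $R$ as long as
$2^{n+1}N_0\leq\alpha(\tau)^c$. The construction can thus be repeated
$n_*=\lfloor\log_2(\alpha(\tau)^c/N_0)\rfloor$ times. Take $\tau=\sqrt t$,
with $t$ so large that $n_*\geq1$ and $n_*\tau\leq t$. All seminorms in
(\ref{eq:ren}) are at most $2$, so at each step the last two terms add up
to at most $N\beta(\tau)^{-1/16}$. Hence
\[
[P_tF]\leq2(1-\delta)^{n_*}+N\delta^{-1}\beta(\tau)^{-1/16}.
\]
Both terms decay like a power of $t$, and (\ref{eq:osc}) follows.

\smallskip\noindent\emph{Conclusion.}
Let $u$ start from $0$. By (\ref{eq:osc}) and (\ref{eq:m3}),
\[
|P_{t+s}F(0)-P_tF(0)|\leq[P_tF]\,(1+\E|u(s)|_\alpha)
\lesssim\alpha(t)^{-c'}
\]
uniformly in $s\geq0$. The laws $\delta_0P_t$ are thus Cauchy for the
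bounded Lipschitz metric over the separable Hilbert space with norm
$|\cdot|_*$. Let $\pi_0$ be their limit. By lower semicontinuity,
$\pi_0(|\cdot|_\alpha)<\infty$, so $\pi_0$ is carried by $E_0$. Letting
$s\to\infty$ and using (\ref{eq:osc}) again, we obtain (\ref{eq:rate}).

For any $u_0\in E_0$ and any $n$, (\ref{eq:rate}) shows that
$\chi_{[0,n]}u(t)$ converges in law in $E_0$ to the corresponding image of
$\pi_0$. By (\ref{eq:m3}) with $\beta=\alpha\chi_{(n,\infty)}$,
\[
\lim_{n\to\infty}\limsup_{t\to\infty}
\E|\chi_{(n,\infty)}u(t)|_\alpha^2=0 .
\]
Hence $\delta_{u_0}P_t\to\pi_0$ weakly in $E_0$. The Feller property shows
that $\pi_0$ is invariant.

Finally, let $\pi$ be an invariant probability measure on $E$, and write
$\ell(u)$ for the long rate of $u$. For bounded continuous $g$, dominated
convergence gives
\[
\pi(g)=\lim_{t\to\infty}\pi(P_tg)=\int\pi_{\ell(u)}(g)\,\pi(du).
\]
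This proves both uniqueness on $E_\ell$ and the last assertion.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:sharp}]
We may again take $\ell=0$. Here $k(x,y)=\ip{b(x)}{b(y)}$ and $|b|\leq a$.
For $\lambda\geq0$ consider the positive operator on $L_1(\R_+)$ given by
\[
\mathcal S_\lambda\psi(y)=\frac12\int_y^\infty k(x,y)
\int_0^xe^{-\lambda(x-x')}\psi(x')\,dx'\,dx .
\]
Its adjoint maps the unit ball of $L_\infty$ to a set of uniformly
Lipschitz functions bounded by $N\bar a$. Hence $\mathcal S_\lambda$ is
compact. Moreover $\mathcal S_0^*=\T$, and
$\mathcal S_\lambda\to\mathcal S_0$ in norm as $\lambda\to0$. The spectral
radius is continuous at compact operators, so we can fix $\lambda>0$ such
that $\mathcal S_\lambda$ has spectral radius $r>1$.

By the Krein--Rutman theorem, the spectral radius of a compact positive
operator on $L_1$, if nonzero, is an eigenvalue with a nonnegative
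eigenfunction. Let $\psi\geq0$ be such an eigenfunction, and put
$\phi(x)=\int_0^xe^{-\lambda(x-x')}\psi(x')\,dx'$. Then $\psi\lesssim a$,
both functions belong to $L_1\cap L_\infty$, and
\begin{equation}\label{eq:eig}
\phi(0)=0,\qquad\phi'=\psi-\lambda\phi,\qquad
\int_y^\infty k(x,y)\phi(x)\,dx=2r\psi(y).
\end{equation}

Let $\Phi(z)=\int_0^zdz'/S(z')$, which is Lipschitz and of class $C^2$. At
a fixed maturity,
\begin{equation}\label{eq:lamp}
d\Phi(u)=\big[\ip{b}{\Sigma+\theta}-\tfrac12|b|^2S'(u)\big]dt+\ip{b}{dW}.
\end{equation}
Put $X(t)=\int\phi(x)\Phi(u(t,x))\,dx$, so that $|X(t)|\lesssim|u(t)|_2$.
Apply the product rule to $\phi(T-t)\Phi(u(t,T-t))$, which vanishes at
$t=T$, and integrate over $T$. By (\ref{eq:eig}),
\[
dX=\Big[\lambda X+\int\psi\big(2rS(u)-\Phi(u)\big)dx
+\int\phi\big(\ip{b}{\theta}-\tfrac12|b|^2S'(u)\big)dx\Big]dt
+\ip{\bar b}{dW},
\]
where $\bar b=\int\phi b\,dx$. Note that
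$|\bar b|^2=4r\int\phi\psi\,dx=4r\lambda\int\phi^2dx>0$.

We have $\Phi(z)/\sqrt z\to2$ as $z\to+\infty$, and $\Phi(z)\leq0$ for
$z\leq0$. Since $r>1$, the function $2rS-\Phi$ is bounded below. The drift
of $X$ is therefore at least $\lambda X-N$. Consequently, for $t\geq n$,
\[
e^{-\lambda(t-n)}X(t)\geq X(n)-\frac N\lambda
+\int_n^te^{-\lambda(s-n)}\ip{\bar b}{dW(s)} .
\]
Let $\Omega^*=\{\liminf_te^{-\lambda t}X(t)>0\}$. It follows that
$\P(\Omega^*|\mathcal F_n)\geq Q(X(n)-N/\lambda)$, where $Q$ is the
distribution function of a nondegenerate centered Gaussian law. By
L\'evy's zero-one law, $X(n)\to-\infty$ almost surely outside $\Omega^*$.

On the other hand, $\ip{b}{\Sigma}\geq0$, so (\ref{eq:lamp}) gives
\[
\Phi(u(n,x))\geq\Phi(u_0(n+x))-N+\int_0^n\ip{b(x+n-s)}{dW(s)} .
\]
Integrating against $\phi$, we see that $\sup_n\E X(n)^-<\infty$. By
Fatou's lemma, the event $\{X(n)\to-\infty\}$ is negligible. Hence
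$\P(\Omega^*)=1$.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor:pi}]
We have $k(x,y)\leq\sigma_\infty(x)\sigma_\infty(y)$, so we may assume
$\Lambda>0$. For $0<\omega\leq\pi/(2\Lambda)$ let
$\phi(x)=\cos(\omega\int_0^x\sigma_\infty\,dy)\geq0$. Two integrations give
\[
\T\phi\leq\frac{\phi-\cos(\omega\Lambda)}{2\omega^2}.
\]
If $\omega<\pi/(2\Lambda)$, then $\inf\phi>0$, and so
$r(\sigma)\leq1/(2\omega^2)$. Hence $r(\sigma)\leq2\Lambda^2/\pi^2$. For
the one-factor models of theorem \ref{thm:sharp} the displayed inequality
is an equality. The choice $\omega=\pi/(2\Lambda)$ then shows that
$2\Lambda^2/\pi^2$ is an eigenvalue of $\T$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:reg}]
Let $u_0,u_0'\in L_{2,\alpha}$, so that $u_0$ is bounded. For
$\varepsilon\in(0,1]$ put
$\xi(t,x)=(u(t,x+\varepsilon)-u(t,x))/\varepsilon$. Let $Y=\Upsilon_1(u)$,
let $\Theta$ be defined with $v=u$, and set
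\[
\Psi(t,x)=Y(t,x)\Big(\Theta(t)
+\frac1\varepsilon\int_x^{x+\varepsilon}Y(t,y)\,dy\Big).
\]
By lemma \ref{lem:mom}, $\E\Psi^2$ is bounded uniformly in $t$, $x$ and
$\varepsilon$. At a fixed maturity, the drift of $\xi$ is bounded by
$Na(\Theta|\xi|+\Psi)$, its Wiener coefficient by $a(|\xi|+Y)$, and its
coefficient in front of $dM$ by $a$.

Let $B$ be as in (\ref{eq:B}), fix $T=t+x$, and put
$\eta(s)=\E[e^{-B(s,T-s)}\xi(s,T-s)^2]$. This function is bounded on
$[0,t]$. If $\kappa$ is large, the factor $e^{-B}$ absorbs all the terms of
order $a\Theta\xi^2$ in It\^o's formula, and we obtain
\[
\eta(s)\leq\xi(0,T)^2
+N\int_0^sa(T-s')\big(\eta(s')^{1/2}+a(T-s')\big)ds' .
\]
Taking the supremum over $s\leq t$ gives
$\eta(t)\lesssim\xi(0,t+x)^2+\bar a(x)^2$. Now multiply by $\alpha(x)$ and
integrate. Since $|\xi(0)|_\alpha\leq|u_0'|_\alpha$, and since
$\E e^{B(t,0)}$ is bounded by (\ref{eq:m2}), we get
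\[
\E|\xi(t)|_\alpha\leq\big(\E e^{B(t,0)}\big)^{1/2}
\big(\E e^{-B(t,0)}|\xi(t)|_\alpha^2\big)^{1/2}\leq N,
\]
uniformly in $t$ and $\varepsilon$. The map
$u\mapsto\varepsilon^{-1}|e^{\varepsilon A}u-u|_\alpha$ is continuous on
$E_0$, so its integral under $\pi_0$ is at most $N$ as well. Letting
$\varepsilon\to0$, Fatou's lemma and weak compactness give
$\sup_t\E|u_x(t)|_\alpha\leq N$ and $\int|u'|_\alpha\,\pi_0(du)\leq N$.

Finally, the averaging operator
$\mathcal A_\varepsilon u=\varepsilon^{-1}\int_0^\varepsilon e^{sA}u\,ds$
is continuous from $E_0$ to $C_0(\R_+)$, and
$|u-\mathcal A_\varepsilon u|_\infty\leq\sqrt\varepsilon\,|u'|_\alpha$.
Convergence in law in $E_0$, together with the bounds just proved,
therefore implies convergence in law in $C_0(\R_+)$.
\end{proof}

\section{Examples}\label{sec:ex}
\subsection{Capped lognormal and CEV-type volatilities}
Let $b:\R_+\to K$ satisfy $|b|\lesssim a$. Consider the capped lognormal
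volatility $b(x)\min(z^+,z_0)$, a damped version of an example in
\cite{HJM}, and the volatilities $b(x)(1+z^2)^{\nu/2}$ with $\nu<1/2$. They
all have $r(\sigma)=0$. Theorem \ref{thm:main} applies to them however
large $b$ and $z_0$ are, with any jump part and market price of risk
satisfying (ii) and (iii).

At $\nu=1/2$ the size of the volatility begins to matter. For the
one-factor model $\sigma(x,z)=\sigma_0e^{-\gamma x}(1+z^2)^{1/4}$,
$\sigma_0>0$, without jumps, forward curves mix exponentially if
$\sigma_0<\pi\gamma/\sqrt2$ and grow exponentially if
$\sigma_0>\pi\gamma/\sqrt2$.

\subsection{A drift with two equilibria}\label{ssec:drift}
In the remaining examples $K=\R$, and $\theta$, $\rho$, $f$ vanish. Given a
Lipschitz function $\eta:\R\to[0,1]$, let
\begin{equation}\label{eq:ex}
\sigma(x,z)=-\eta(z)\chi_{[0,1)}(x)-\chi_{[1,2)}(x).
\end{equation}
Suppose that $\eta(1/2)=0$ and $\eta=1$ on $[3/2,2]$. For $j\in\{0,1\}$ put
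\[
u^j(x)=\tfrac12\big[(2-j)^2-((x-j)^+)^2\big]\chi_{[0,2)}(x).
\]
Then $\sigma(x,u^j(x))=-\chi_{[j,2)}(x)$, and both curves solve
$u_x+\sigma\Sigma=0$ with long rate zero. The noiseless flow is therefore
not a strict contraction for any metric on $E_0$. Nevertheless, by theorem
\ref{thm:main}, the stochastic equation has only one invariant probability
measure on $E_0$.

\subsection{State-dependent jumps}
Keep the volatility (\ref{eq:ex}), but replace $W$ by $\Pi(t)-\lambda t$,
where $\Pi$ is a two-sided Poisson process of rate $\lambda=1/10$. The
risk-neutral equation is now
\begin{equation}\label{eq:poi}
du=\big[u_x-\lambda\sigma(x,u)e^{-\Sigma(x,u)}\big]dt
+\sigma(x,u(t-,x))\,d\Pi(t),
\end{equation}
and its coefficients are Lipschitz on $E_0$. For the deterministic
volatility $-\chi_{[j,2)}$, $j\in\{0,1\}$, this equation has the stationary
solution
\[
u^j(t,x)=\Big[\lambda\big(e^{2-j}-e^{(x-j)^+}\big)
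-\Pi\big(t-(j-x)^+\big)+\Pi(t-2+x)\Big]\chi_{[0,2)}(x).
\]
For $x<1$ we have $u^1(t,x)\in[0.1,0.2]+\mathbb Z$ and
$u^0(t,x)\in[0.4,0.7]+\mathbb Z$. Choose a smooth periodic $\eta$ that
equals $0$ on the first set and $1$ on the second. Then $u^0$ and $u^1$
both solve (\ref{eq:poi}) with the volatility (\ref{eq:ex}). Their laws are
distinct invariant measures with the same long rate. Theorem \ref{thm:main}
thus fails, even for bounded $\sigma$, if the noise multiplying $\sigma$ is
allowed to jump.

\subsection{Nonlocal volatility}
Let $L$ be a continuous linear functional on $E_0$ with $L(e^{-x})=0$ and
$L(e^{-2x})=-1$. Consider the Wiener-driven equation with volatility
$S(L(u))e^{-x}$, where $S$ is bounded and Lipschitz, $S(1/2)=1$ and
$S(2)=2$. For $j\in\{1,2\}$ let $X^j$ be the stationary solution of
$dX^j=(j^2-X^j)\,dt+j\,dW$. Then $X^j(t)e^{-x}-\frac12j^2e^{-2x}$ is a
stationary solution with long rate zero, on which $L$ equals $j^2/2$. There
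are again two invariant measures, so locality cannot simply be dropped.

\section{Conclusions}
For local volatilities driven by Wiener noise, mean reversion is a
consequence of the no-arbitrage drift and does not require the volatility
to be small. Below the threshold $r(\sigma)=1$, the long rate is the only
feature of the initial curve that survives in the limit. Above it, rates
can grow exponentially.

Three questions are not settled here. The first is the borderline case
$r(\sigma)=1$, where we expect lower order terms of $\sigma$ to decide. The
second is slower decay, $1<\gamma\leq3/2$. Already for the deterministic
volatility $(1+x)^{-3/2}$, the mean of the stationary curve approaches the
long rate like $x^{-1/2}$, so a larger state space is needed, and we do not
know whether uniqueness persists there. The third concerns state-dependent
jumps: our counterexample is discontinuous in $x$, and it would be
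interesting to know whether a smooth one exists.

\end{document}
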